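\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktoc=page]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Stochastic NLW on surfaces via Sobolev inequalities]
{Stochastic nonlinear waves on compact surfaces\\ via Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

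\begin{abstract}
We give a short proof of the theorem of Oh, Robert, and Tzvetkov on the
Wick ordered stochastic damped nonlinear wave equation on a compact
Riemannian surface without boundary.
(i)~For every power nonlinearity, the regularized solutions exist up to a
common positive stopping time and converge almost surely.
(ii)~For odd powers, the limit is global and preserves the Gibbs measure.
The equation without forcing or damping is covered at the same time.

The geometry enters only through the classical Sobolev inequalities.
The main ingredient is an elementary interpolation inequality, which reduces
the problem to bounds on the Wick powers in $L^4$ and $H^{-2}$.
No pseudo-differential calculus, Besov spaces, spectral asymptotics, or
pointwise estimates of the Green's function are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nonlinear wave equations on a surface}
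Let $\M$ be a compact Riemannian surface without boundary, with
Laplace-Beltrami operator $\Delta$. We consider the equation
\begin{equation}\label{NLW}
\dt^2u+(1-\Delta)u+\nu\dt u+u^k=\sqrt{2\nu}\,\xi,
\qquad (t,x)\in\R_+\times\M,
\end{equation}
for a real-valued $u$, an integer $k\ge2$, and a space-time white noise $\xi$.
The choice $\nu=1$ gives the stochastic damped nonlinear wave equation (SDNLW),
and $\nu=0$ gives the deterministic one (NLW).

On the torus, renormalized equations of this type were solved by Oh-Thomann
\cite{OT2}, Gubinelli-Koch-Oh \cite{GKO}, and Gubinelli-Koch-Oh-Tolomeo
\cite{GKOT}. On a general surface, \cite{OT2} produced solutions to NLW without
uniqueness, and well-posedness was established by Oh-Robert-Tzvetkov
\cite{ORT}. Our aim is to give an elementary proof of the latter result.

\subsection{Renormalization and the Gibbs measure}
Fix a real orthonormal basis $\{\varphi_n\}_{n\ge0}$ of $L^2(\M)$ with
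$-\Delta\varphi_n=\lambda_n^2\varphi_n$, and set
\[
\jb{\lambda}=\sqrt{1+\lambda^2},\qquad
\|v\|_{H^r}^2=\sum_n\jb{\lambda_n}^{2r}\jb{v,\varphi_n}^2,\qquad
\HH^r=H^r\oplus H^{r-1}.
\]
We write $\vec u=(u,\dt u)$. The initial data and the noise are
\[
(u_0,u_1)=\sum_n\Big(\frac{g_n}{\jb{\lambda_n}},\,g_n'\Big)\varphi_n,
\qquad \xi=\dt\sum_n\beta_n(t)\varphi_n,
\]
where the standard Gaussians $g_n,g_n'$ and the Brownian motions $\beta_n$ are
all independent. Let $\mu$ be the law of $(u_0,u_1)$ on $\HH^s$, $s<0$, and
$(\Omega,\Prob)$ the canonical space of $\{\beta_n\}$. Expectations and almost
sure statements refer to $\mu\otimes\Prob$, and stopping times to the completed
filtration generated by the data and the noise.

Let $\psi:\R_+\to[0,1]$ be any function equal to $1$ on $[0,\frac12]$ and to $0$
on $(1,\infty)$. Put
\[
\PP_N=\psi(-N^{-2}\Delta),\qquad
\sigma_N(x)=\E\big[(\PP_Nu_0(x))^2\big],\qquad
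W_N^\ell(u)=H_\ell(\PP_Nu;\sigma_N),
\]
where $H_\ell$ is the Hermite polynomial (see Subsection~\ref{SUB:tools}).
For odd $k$, the truncated Gibbs measure is the probability measure
\begin{equation}\label{Gibbs}
d\rho_N=D_N\,d\mu,\qquad D_N=Z_N^{-1}e^{-G_N},\qquad
G_N=\frac1{k+1}\int_\M W_N^{k+1}(u_0)\,dx.
\end{equation}
We show in Lemma~\ref{LEM:Gibbs} that $D_N$ converges to a density $D>0$.
The Gibbs measure is $d\rho=D\,d\mu$.

\subsection{Well-posedness statements}
There are two standard regularizations of \eqref{NLW}. The first one smooths
the data and the noise:
\begin{equation}\label{A}
\begin{cases}
(\dt^2+\nu\dt+1-\Delta)u_N+H_k(u_N;\sigma_N)=\sqrt{2\nu}\,\PP_N\xi,\\
\vec u_N(0)=(\PP_Nu_0,\PP_Nu_1).
\end{cases}
\end{equation}
The second one truncates the nonlinearity:
\begin{equation}\label{B}
\begin{cases}
(\dt^2+\nu\dt+1-\Delta)u_N+\PP_NW_N^k(u_N)=\sqrt{2\nu}\,\xi,\\
\vec u_N(0)=(u_0,u_1).
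\end{cases}
\end{equation}
The limiting problem is
\begin{equation}\label{C}
(\dt^2+\nu\dt+1-\Delta)u+\wick{u^k}=\sqrt{2\nu}\,\xi,
\qquad \vec u(0)=(u_0,u_1),
\end{equation}
where $\wick{u^k}(t)=\lim_NW_N^k(u(t))$ for almost every $t$. All equations are
understood in Duhamel form. We denote by $\Psi$ the solution to \eqref{C} with
the nonlinearity removed. The main theorem reads as follows.

\begin{theorem}\label{THM:1}
Let $k\ge2$, $\nu\in\{0,1\}$, $s<0$, and $0<\eps\le\frac1{4k}$. There is an
almost surely positive stopping time $T$ for which the following statements
hold almost surely.

\smallskip\noindent
\textup{(i)} For every $N\in\N$, \eqref{A} has a unique solution
$u_N\in C([0,T];H^{1-\eps})\subset C([0,T];H^s)$.

\smallskip\noindent
\textup{(ii)} The whole sequence $\{\vec u_N\}_{N\in\N}$ converges in
$C([0,T];\HH^s)$ to a stochastic process $\vec u$.

\smallskip\noindent
\textup{(iii)} The nonlinearity in \eqref{C} is well defined on the class
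$\Psi+C([0,T];H^{1-\eps})$, and $u$ is the only solution to \eqref{C} in this
class.

\smallskip\noindent
\textup{(iv)} For every $N\in\N$, \eqref{B} has a unique solution in the class
of \textup{(iii)}, and these solutions converge as in \textup{(ii)} to the same
limit.
\end{theorem}

For odd powers, the solution extends to all times.

\begin{theorem}\label{THM:2}
Assume in addition that $k$ is odd. Almost surely, $u$ extends to a solution to
\eqref{C} in $\Psi+C(\R_+;H^{1-\eps})$, and for each $\tau>0$ the solutions
$\vec u_N$ to either \eqref{A} or \eqref{B} exist on $[0,\tau]$ for large $N$ and
converge to $\vec u$ in $C([0,\tau];\HH^s)$. The maps
$\Phi(t):(u_0,u_1,\omega)\mapsto\vec u(t)$ form a measurable flow, in the sense
of \eqref{flow} below, and
\begin{equation}\label{inv}
\int_{\HH^s\times\Omega}F\circ\Phi(t)\,d(\rho\otimes\Prob)=\int_{\HH^s}F\,d\rho
\qquad\text{for all }t\ge0,\ F\in C_b(\HH^s).
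\end{equation}
\end{theorem}

\begin{remark}\rm
(i) For $\nu=1$, Theorem~\ref{THM:1} is the main result of \cite{ORT}
(Theorem~1.2 there, with the uniqueness class of Remark~1.3), and
Theorem~\ref{THM:2} contains \cite[Theorem~1.4]{ORT}. For $\nu=0$ we obtain
\cite[Theorems~1.6 and~1.7]{ORT}. Negative times are then reached through the
reflection $u_1\mapsto-u_1$, which preserves $\mu$ and $\rho$.

\smallskip\noindent
(ii) The cut-off $\psi$ is smooth in \cite{ORT}. Here $\PP_N$ may also be the
sharp spectral projector. The convergence of \eqref{A} on long time intervals
was anticipated in \cite[Remark~1.5]{ORT}.

\smallskip\noindent
(iii) We do not revisit \cite[Theorem~1.9]{ORT}, a separate result based on
Strichartz estimates, which concerns the forced equation without damping.
\end{remark}

\subsection{Scheme of the proof and organization}
Following McKean \cite{McKean}, Bourgain \cite{BO96}, and Da~Prato-Debussche
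\cite{DPD}, one writes $u=\Psi+w$ and solves for $w\in H^{1-\eps}$. The whole
difficulty is to construct the products $\wick{\Psi^\ell}\,w^{k-\ell}$ in
$H^{-\eps}$. In \cite{ORT}, this is done by estimating the powers of the
truncated Green's function with semi-classical calculus, and by transferring the
product rule for Besov spaces from $\R^2$ to $\M$. Related works without
translation invariance rely on a detailed study of the Green's function
\cite{ORTW,EMR}, or on heat kernel bounds and paraproducts \cite{BB,CY}.

We replace these tools by two observations. First, the Green's function, viewed
as a function of one variable, is bounded in $H^{1-\delta}$ and hence in every
$L^p$, $p<\infty$. This suffices for $W_N^\ell$ to converge at a polynomial rate
in the very weak norm $H^{-2}$, while its $L^4$ norm grows more slowly than any
power of $N$. Second, these two crude bounds already control the products. The
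low frequencies of $w$ are paired with the $H^{-2}$ bound, since $H^2$ is an
algebra, and the high frequencies with the $L^4$ bound, by H\"older's inequality.

This reduction is what the present paper adds, and the surrounding ideas are
borrowed. Estimating Wick powers by $L^p$ norms of the covariance is classical
\cite{Simon}. On surfaces, their convergence in $H^s$, $s<0$, was obtained in
\cite{OT1} from eigenfunction estimates. Playing a slow divergence against a
polynomial rate goes back to Nelson \cite{Nelson}, and interpolation is used in a
similar spirit in \cite{DW}. The contraction in $H^{1-\eps}$ is as in
\cite{ORT,GKOT}. For Theorem~\ref{THM:2}, instead of iterating the local theory
as in \cite{BO96,ORT}, we average the Duhamel formula against the invariant
measure, as was done in \cite{DPD} for the parabolic equation.

Section~\ref{SEC:2} contains the product estimate and Section~\ref{SEC:3} the
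bounds on the Wick powers. Theorems~\ref{THM:1} and~\ref{THM:2} are proved in
Sections~\ref{SEC:4} and~\ref{SEC:5}. Beyond basic stochastic calculus, we quote
only the textbook facts \eqref{Sob}, \eqref{orth}, \eqref{hyp} and, for
Theorem~\ref{THM:2}, an invariance criterion for finite-dimensional diffusions.

\section{Sobolev calculus}\label{SEC:2}

From now on $k,\nu,s,\eps$ are fixed as in Theorem~\ref{THM:1}. Implicit
constants may depend on them and on $\M$, but never on the truncation parameters.

\subsection{Geometric input}
We use the classical inequalities
\begin{equation}\label{Sob}
\|v\|_{L^p}\lesssim_p\|v\|_{H^{1-\frac2p}},\qquad
\|v\|_{L^\infty}\lesssim_\delta\|v\|_{H^{1+\delta}},\qquad
\|vv'\|_{H^2}\lesssim\|v\|_{H^2}\|v'\|_{H^2},
\end{equation}
valid on a compact surface for $2\le p<\infty$ and $\delta>0$; see
\cite[Chapters 4, 5, and 13]{Taylor}. The second one says that evaluation at $x$
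is a bounded functional on $H^{1+\delta/2}$, uniformly in $x$. Computing its norm
in the basis $\{\varphi_n\}$, and then integrating in $x$, we get
\begin{equation}\label{trace}
\sup_{x\in\M}\sum_n\frac{\varphi_n(x)^2}{\jb{\lambda_n}^{2+\delta}}<\infty,
\qquad \sum_n\frac1{\jb{\lambda_n}^{2+\delta}}<\infty
\qquad\text{for all }\delta>0.
\end{equation}
In particular,
\begin{equation}\label{sigma}
\sigma_N(x)\le\sum_{\lambda_n\le N}\frac{\varphi_n(x)^2}{\jb{\lambda_n}^2}
\lesssim_\delta N^\delta.
\end{equation}

\subsection{A space of multipliers}
We measure the Wick powers in the norm dictated by the equation. Let $Y$ be the
space of distributions $f$ for which
\[
\|f\|_Y=\sup|\jb{f,v_0v_1\cdots v_k}|<\infty,
\]
the supremum being over smooth functions with $\|v_0\|_{H^\eps}\le1$ and
$\|v_j\|_{H^{1-\eps}}\le1$ for $j\ge1$. Taking some of the factors constant, we
have by duality
\begin{equation}\label{prod}
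\|fv_1\cdots v_j\|_{H^{-\eps}}\lesssim\|f\|_Y\prod_{i=1}^j\|v_i\|_{H^{1-\eps}},
\qquad 0\le j\le k.
\end{equation}
Thus $Y$ embeds in $H^{-\eps}$. It is complete, because its norm is lower
semicontinuous on $H^{-\eps}$. By density, the product in \eqref{prod} extends to
$v_i\in H^{1-\eps}$. For $f\in L^4$ it is the pointwise product, since
$H^{1-\eps}\subset L^{4k}$.

\begin{lemma}\label{LEM:interp}
For all $f\in L^4$ and $L\ge1$,
\[
\|f\|_Y\lesssim L^{-\eps}\|f\|_{L^4}+L^{2k+2}\|f\|_{H^{-2}}.
\]
\end{lemma}

\begin{proof}
Take $v_0,\dots,v_k$ as in the definition of $Y$, and let $v_j'$ be the
orthogonal projection of $v_j$ onto the modes with $\jb{\lambda_n}\le L$. As
$\eps\le\frac1{4k}$, we have $H^{1-2\eps}\subset L^{4k}$. Hence
\[
\|v_0-v_0'\|_{L^2}\le L^{-\eps},\qquad
\|v_j-v_j'\|_{L^{4k}}\lesssim\|v_j-v_j'\|_{H^{1-2\eps}}\le L^{-\eps}
\quad(j\ge1),
\]
while the same norms of $v_j$ and $v_j'$ are $O(1)$. Changing one factor at a
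time and using H\"older's inequality gives
\[
\|v_0\cdots v_k-v_0'\cdots v_k'\|_{L^{4/3}}\lesssim L^{-\eps}.
\]
On the other hand $\|v_j'\|_{H^2}\le L^2$, so that
$\|v_0'\cdots v_k'\|_{H^2}\lesssim L^{2k+2}$ by \eqref{Sob}. Pairing $f$ with
these two pieces proves the lemma.
\end{proof}

\section{Probabilistic estimates}\label{SEC:3}

\subsection{Probabilistic tools}\label{SUB:tools}
The Hermite polynomials are given by
$e^{tx-\sigma t^2/2}=\sum_\ell\frac{t^\ell}{\ell!}H_\ell(x;\sigma)$, whence
\begin{equation}\label{Herm}
H_\ell(x;\sigma)=\sigma^{\frac\ell2}H_\ell(\sigma^{-\frac12}x;1),\qquad
H_k(x+y;\sigma)=\sum_{\ell=0}^k\binom k\ell H_\ell(x;\sigma)y^{k-\ell}.
\end{equation}
If $g,g'$ are centered and jointly Gaussian, then
\begin{equation}\label{orth}
\E\big[H_\ell(g;\E g^2)\,H_\ell(g';\E g'^2)\big]=\ell!\,\E[gg']^\ell;
\end{equation}
see \cite[Lemma~1.1.1]{Nualart}. If $X$ is a polynomial of degree at most $\ell$
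in independent Gaussians, then by \cite[Theorem~I.22]{Simon}
\begin{equation}\label{hyp}
\|X\|_{L^p}\le p^{\frac\ell2}\|X\|_{L^2},\qquad p\ge2.
\end{equation}

\subsection{Estimates on the Wick powers}
In this subsection $W_N^\ell=W_N^\ell(u_0)$, and time plays no role.

\begin{lemma}\label{LEM:Wick}
Let $\ell\ge1$, $4\le p<\infty$, $\delta>0$, and $M\ge N$. Then
\begin{align}
\|W_N^\ell\|_{L^p(\mu;L^4)}&\le C_{\ell,p,\delta}\,N^\delta,\label{strong}\\
\|W_M^\ell-W_N^\ell\|_{L^p(\mu;H^{-2})}
&\le C_\ell\,p^{\frac\ell2}N^{-\frac1{4\ell}}.\label{weak}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Herm}, $W_N^\ell(x)$ has the law of $\sigma_N(x)^{\ell/2}H_\ell(g_0;1)$.
Thus \eqref{strong} follows from $L^p(\M)\subset L^4(\M)$, Fubini's theorem, and
\eqref{sigma}.

For \eqref{weak}, consider first a finite sum
$\gamma(x,y)=\sum_{\jb{\lambda_n}\ge R}c_n\jb{\lambda_n}^{-2}\varphi_n(x)\varphi_n(y)$
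with $|c_n|\le1$. By \eqref{Sob} and \eqref{trace}, uniformly in $x$,
\begin{equation}\label{Green}
\|\gamma(x,\cdot)\|_{L^{2\ell}}^2
\lesssim_\ell\|\gamma(x,\cdot)\|_{H^{1-\frac1\ell}}^2
\le\sum_{\jb{\lambda_n}\ge R}\frac{\varphi_n(x)^2}{\jb{\lambda_n}^{2+\frac2\ell}}
\lesssim_\ell R^{-\frac1\ell}.
\end{equation}
Every covariance $\gamma_{N,M}(x,y)=\E[\PP_Nu_0(x)\PP_Mu_0(y)]$ is such a sum,
with $R=1$ and $c_n=\psi(\lambda_n^2/N^2)\psi(\lambda_n^2/M^2)$. The differences
$\gamma_{N,N}-\gamma_{N,M}$ and $\gamma_{M,M}-\gamma_{N,M}$ are such sums with
$R=N/2$. Now set $f=W_M^\ell-W_N^\ell$. By \eqref{orth}, the function
$K(x,y)=\E[f(x)f(y)]$ equals
\[
K=\ell!\,(\gamma_{M,M}^\ell-\gamma_{N,M}^\ell)
+\ell!\,(\gamma_{N,N}^\ell-\gamma_{N,M}^\ell).
\]
Since $|a^\ell-b^\ell|\le\ell|a-b|(|a|+|b|)^{\ell-1}$, H\"older's inequality and
\eqref{Green} give $\|K\|_{L^2(\M\times\M)}\lesssim_\ell N^{-\frac1{2\ell}}$.
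Consequently, for every $n$,
\[
\E\jb{f,\varphi_n}^2=\iint K(x,y)\varphi_n(x)\varphi_n(y)\,dx\,dy
\le\|K\|_{L^2(\M\times\M)}\lesssim_\ell N^{-\frac1{2\ell}}.
\]
The triangle inequality in $L^{p/2}(\mu)$, \eqref{hyp}, and \eqref{trace} now
yield
\[
\|f\|_{L^p(\mu;H^{-2})}^2
\le\sum_n\jb{\lambda_n}^{-4}\|\jb{f,\varphi_n}\|_{L^p(\mu)}^2
\lesssim_\ell p^\ell N^{-\frac1{2\ell}}.\qedhere
\]
\end{proof}

\begin{proposition}\label{PROP:Wick}
For $0\le\ell\le k$, the sequence $W_N^\ell$ converges $\mu$-almost surely in $Y$
to a limit $W_\infty^\ell$. Moreover,
\[
A:=\sum_{\ell=0}^k\sup_{N\in\N}\|W_N^\ell\|_Y\in L^2(\mu).
\]
\end{proposition}

\begin{proof}
As $W_N^0=1$, we may assume $\ell\ge1$. Let $\theta=\frac1{4k(2k+3)}$ and
$\kappa=\frac{\eps\theta}2$, and fix $p>1/\kappa$. Apply Lemma~\ref{LEM:interp}
with $L=N^\theta$ and Lemma~\ref{LEM:Wick} with $\delta=\kappa$. For
$N\le M\le2N$, this gives
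\[
\|W_M^\ell-W_N^\ell\|_{L^p(\mu;Y)}
\lesssim N^{-\eps\theta+\kappa}+N^{(2k+2)\theta-\frac1{4k}}
=N^{-\kappa}+N^{-\theta}\lesssim N^{-\kappa}.
\]
Summing along $N,2N,4N,\dots$ extends the bound to all $M\ge N$. Hence $W_N^\ell$
converges in $L^p(\mu;Y)$ to some $W_\infty^\ell$, and
\[
\E\sum_N\|W_N^\ell-W_\infty^\ell\|_Y^p\lesssim\sum_NN^{-\kappa p}<\infty.
\]
Both assertions follow.
\end{proof}

\subsection{The stochastic convolution}

\begin{lemma}\label{LEM:lin}
For every $t\ge0$, $\vec\Psi(t)$ has law $\mu$. Almost surely,
$\vec\Psi\in C(\R_+;\HH^s)$ and $\PP_N\vec\Psi\to\vec\Psi$ in $C([0,\tau];\HH^s)$
for all $\tau>0$.
\end{lemma}

\begin{proof}
Write $\vec\Psi=\sum_n(a_n,b_n)\varphi_n$. The processes
$z_n=(\jb{\lambda_n}a_n,b_n)$ are independent, centered, and Gaussian, and
\[
dz_n=J_nz_n\,dt+\begin{pmatrix}0\\ \sqrt{2\nu}\end{pmatrix}d\beta_n,\qquad
J_n=\begin{pmatrix}0&\jb{\lambda_n}\\-\jb{\lambda_n}&-\nu\end{pmatrix}.
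\]
The covariance matrix $\Gamma(t)$ of $z_n(t)$ solves
$\Gamma'=J_n\Gamma+\Gamma J_n^{\mathsf T}+\operatorname{diag}(0,2\nu)$ with
$\Gamma(0)=\mathrm{Id}$. Thus $\Gamma\equiv\mathrm{Id}$, which is the first claim.
By It\^o's formula,
\[
d|z_n|^2=2\nu(1-b_n^2)\,dt+2\sqrt{2\nu}\,b_n\,d\beta_n.
\]
Since $\E b_n(t)^2=1$, Doob's inequality bounds $\E\sup_{[0,\tau]}|z_n|^2$
uniformly in $n$. By \eqref{trace}, the sum
$\sum_n\jb{\lambda_n}^{2s-2}\sup_{[0,\tau]}|z_n|^2$ is then almost surely finite,
and this implies the second claim.
\end{proof}

\section{Local well-posedness}\label{SEC:4}

\subsection{Deterministic theory}
Let $S(t)$, $t\ge0$, be the solution operator of $(\dt^2+\nu\dt+1-\Delta)w=0$,
acting on pairs $\vec w$. The energy of each mode is non-increasing, so $S(t)$ is
a strongly continuous contraction semigroup on
$\HH^{1-\eps}=H^{1-\eps}\oplus H^{-\eps}$. For $N\in\N\cup\{\infty\}$ and
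$h_N\in\HH^{1-\eps}$, consider
\begin{equation}\label{Duh}
\vec w_N(t)=S(t)h_N-\int_0^tS(t-t')\big(0,F_N(t',w_N(t'))\big)\,dt',
\end{equation}
where $F_N:\R_+\times H^{1-\eps}\to H^{-\eps}$ is measurable in $t$. We assume
that there is $\eta\in L^1_{\rm loc}([0,\infty))$ such that, for almost every $t$,
\begin{equation}\label{F}
\begin{gathered}
\|F_N(t,v)\|_{H^{-\eps}}\le\eta(t)R^k,\qquad
\lim_{N\to\infty}F_N(t,v)=F_\infty(t,v)\ \text{ in }H^{-\eps},\\
\|F_N(t,v)-F_N(t,v')\|_{H^{-\eps}}\le\eta(t)R^{k-1}\|v-v'\|_{H^{1-\eps}},
\end{gathered}
\end{equation}
for all $N$, all $R\ge1$, and all $v,v'$ in the closed ball of radius $R$ in
$H^{1-\eps}$.

\begin{proposition}\label{PROP:det}
\textup{(i)} Equation \eqref{Duh} has a unique maximal solution
$\vec w_N\in C([0,T_N);\HH^{1-\eps})$, which is unbounded if $T_N<\infty$. If
$h_N=0$ and $\int_0^T\eta\le\frac12$, then $T_N>T$.

\smallskip\noindent
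\textup{(ii)} If $h_N\to h_\infty$ in $\HH^{1-\eps}$ and $\tau<T_\infty$, then
$T_N>\tau$ for large $N$, and $\vec w_N\to\vec w_\infty$ in
$C([0,\tau];\HH^{1-\eps})$.
\end{proposition}

\begin{proof}
(i) Let $R=\max(1,2\|h_N\|_{\HH^{1-\eps}})$. If $R^{k-1}\int_0^T\eta\le\frac12$,
the right-hand side of \eqref{Duh} is a contraction of the closed ball of radius
$R$ in $C([0,T];\HH^{1-\eps})$. Uniqueness follows from Gronwall's inequality. A
solution which is bounded on $[0,T_N)$, with $T_N<\infty$, could be continued
beyond $T_N$ by restarting from a time close to $T_N$.

(ii) By \eqref{F} and dominated convergence,
\[
e_N:=\|h_N-h_\infty\|_{\HH^{1-\eps}}
+\int_0^\tau\|F_N(t,w_\infty(t))-F_\infty(t,w_\infty(t))\|_{H^{-\eps}}\,dt
\longrightarrow0.
\]
Let $R=1+\sup_{[0,\tau]}\|\vec w_\infty\|_{\HH^{1-\eps}}$. For $t\le\tau$, as long
as $\|\vec w_N\|_{\HH^{1-\eps}}\le R$, Gronwall's inequality gives
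\[
\|\vec w_N(t)-\vec w_\infty(t)\|_{\HH^{1-\eps}}
\le e_N\exp\Big(R^{k-1}\int_0^\tau\eta\Big).
\]
For large $N$ the right-hand side is less than $1$. Then the norm of $\vec w_N$
cannot reach $R$ by time $\tau$, so $T_N>\tau$ and the bound holds on $[0,\tau]$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:1}}\label{SUB:proof}
Since $\vec\Psi(t)$ has law $\mu$ for each $t$, Proposition~\ref{PROP:Wick} and
Fubini's theorem show that, almost surely, $A(\Psi(\cdot))$ is locally integrable
on $[0,\infty)$ and
\begin{equation}\label{conv}
W_N^\ell(\Psi(t))\to W_\infty^\ell(\Psi(t))\ \text{ in }Y
\quad\text{for almost every }t\text{ and }0\le\ell\le k.
\end{equation}
We work on the event where this and the conclusion of Lemma~\ref{LEM:lin} hold.

For \eqref{A}, write $u_N=\PP_N\Psi+w_N$ and set $Q_N=\mathrm{Id}$. For \eqref{B},
write $u_N=\Psi+w_N$ and set $Q_N=\PP_N$. By \eqref{Herm}, both problems become
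\eqref{Duh} with $h_N=0$ and
\begin{equation}\label{FN}
F_N(t,v)=Q_N\sum_{\ell=0}^k\binom k\ell W_N^\ell(\Psi(t))\,(Q_Nv)^{k-\ell}.
\end{equation}
Define $F_\infty$ by the same formula with $Q_\infty=\mathrm{Id}$. On every $H^r$,
the operators $Q_N$ have norm at most $1$ and converge strongly to the identity.
Hence \eqref{prod} and \eqref{conv} imply \eqref{F} with $\eta(t)=CA(\Psi(t))$.
For the same reasons, for almost every $t$ and all $v\in H^{1-\eps}$,
\[
W_N^k(\Psi(t)+v)=\sum_{\ell=0}^k\binom k\ell W_N^\ell(\Psi(t))(\PP_Nv)^{k-\ell}
\longrightarrow F_\infty(t,v)\quad\text{in }H^{-\eps}.
\]
So $\wick{u^k}$ is well defined for $u=\Psi+w_\infty$ in the class of (iii), and
\eqref{C} becomes \eqref{Duh} with $N=\infty$ and $h_\infty=0$.

The process $t\mapsto\int_0^t\eta$ is continuous, adapted, and starts from $0$.
Therefore
\[
T=1\wedge\inf\Big\{t\ge0:\int_0^t\eta\ge\tfrac12\Big\}
\]
is a positive stopping time. By Proposition~\ref{PROP:det}, all the $\vec w_N$,
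$N\le\infty$, exist and are unique on $[0,T]$, and $\vec w_N\to\vec w_\infty$ in
$C([0,T];\HH^{1-\eps})$. They are measurable, being limits of Picard iterates.
Since also $\PP_N\vec\Psi\to\vec\Psi$ in $C([0,T];\HH^s)$, the four assertions
follow with $u=\Psi+w_\infty$.\qed

\section{Global well-posedness and invariance}\label{SEC:5}

In this section $k$ is odd.

\subsection{The Gibbs measure and the truncated dynamics}
The next two lemmas are standard, and we prove them for completeness. The first
is Nelson's argument \cite{Nelson}, for which the crude bound \eqref{sigma} is
enough.

\begin{lemma}\label{LEM:Gibbs}
The densities $D_N$ in \eqref{Gibbs} converge, almost surely and in $L^2(\mu)$,
to an almost surely positive density $D$.
\end{lemma}

\begin{proof}
Since $1\in H^2$, \eqref{weak} gives
\[
\|G_M-G_N\|_{L^p(\mu)}\le Cp^{\frac{k+1}2}N^{-\frac1{4k+4}},
\qquad M\ge N,\quad p\ge4.
\]
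As in Proposition~\ref{PROP:Wick}, $G_N$ therefore converges almost surely to a
finite limit $G$. Let $\alpha=(2k+2)^{-2}$. For large $N$, Chebyshev's inequality
with $p=N^\alpha$ yields
\[
\mu(|G_M-G_N|>1)\le\big(CN^{-\frac1{8k+8}}\big)^{N^\alpha}\le e^{-N^\alpha},
\qquad M\ge N.
\]
The polynomial $H_{k+1}(\cdot\,;1)$ is bounded below, so \eqref{Herm} and
\eqref{sigma} give $G_M\ge-CN^{\alpha/4}$ for $M\le N$. Together, these bounds
show that
\[
\sup_{M\in\N}\mu\big(-G_M>N^{\frac\alpha2}\big)\le e^{-N^\alpha}
\qquad\text{for all large }N.
\]
Thus $-G_M$ has a Gaussian upper tail uniformly in $M$, and $e^{-G_M}$ is bounded
in $L^4(\mu)$. It follows that $e^{-G_M}\to e^{-G}$ in $L^2(\mu)$ and
$Z_M\to\int e^{-G}d\mu>0$.
\end{proof}

\begin{lemma}\label{LEM:trunc}
The solution $\vec u_N$ to \eqref{B} is almost surely global. Under
$\rho_N\otimes\Prob$, $\vec u_N(t)$ has law $\rho_N$ for every $t\ge0$.
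\end{lemma}

\begin{proof}
The modes with $\lambda_n>N$ are those of $\vec\Psi$. Under $\rho_N\otimes\Prob$
they are independent of the others, and they keep their law by
Lemma~\ref{LEM:lin}. Since $\partial_xH_{k+1}=(k+1)H_k$, the remaining
coefficients $(a,b)\in\R^d\times\R^d$ of $\vec u_N$ solve
\[
da=b\,dt,\qquad db=-(\nabla_a\En+\nu b)\,dt+\sqrt{2\nu}\,d\beta,
\]
where
\[
\En(a,b)=\frac12\sum_{\lambda_n\le N}\big(\jb{\lambda_n}^2a_n^2+b_n^2\big)
+G_N\Big(\sum_{\lambda_n\le N}a_n\varphi_n\Big).
\]
Their initial law under $\rho_N$ is proportional to $e^{-\En}da\,db$, and the
generator is
\[
\LL=(b\cdot\nabla_a-\nabla_a\En\cdot\nabla_b)+\nu(\Delta_b-b\cdot\nabla_b).
\]
The function $\En$ tends to $+\infty$ at infinity, and
$\LL\En=\nu(d-|b|^2)\le d$. By It\^o's formula, from any starting point, $\En$
reaches the level $r$ before a given time with probability $O(1/r)$. Hence there
is no explosion.

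We now use Echeverr\'ia's criterion \cite[Theorem~4.9.17]{EK}: a probability
measure $\pi$ is invariant for a non-explosive stochastic differential equation
on $\R^m$ with locally Lipschitz coefficients if its generator satisfies
$\int\LL f\,d\pi=0$ for all $f\in C_c^\infty(\R^m)$. This condition holds for
$e^{-\En}da\,db$. Indeed, the first part of $\LL$ is a divergence-free vector
field annihilating $\En$, and
$(\Delta_bf-b\cdot\nabla_bf)e^{-\En}=\operatorname{div}_b(e^{-\En}\nabla_bf)$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:2}}
Let $u_N=\Psi+w_N$ solve \eqref{B}, and let $T_\infty$ be the lifespan of the
function $w_\infty$ from Subsection~\ref{SUB:proof}. Fix $\tau\in\N$. By
\eqref{Duh},
\[
X_N:=\sup_{[0,\tau]}\|\vec w_N\|_{\HH^{1-\eps}}
\le\int_0^\tau\|W_N^k(u_N(t))\|_{H^{-\eps}}\,dt
\lesssim\int_0^\tau A(u_N(t))\,dt.
\]
Lemma~\ref{LEM:trunc}, Proposition~\ref{PROP:Wick}, and Lemma~\ref{LEM:Gibbs} then
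give
\[
\E[D_NX_N]\lesssim\tau\int A\,d\rho_N
\le\tau\|A\|_{L^2(\mu)}\|D_N\|_{L^2(\mu)}\lesssim\tau.
\]
Since $D_N\to D>0$, Fatou's lemma shows that $\liminf_NX_N<\infty$ almost surely.
By Proposition~\ref{PROP:det}\,(ii), for every $t<\tau\wedge T_\infty$,
\[
\|\vec w_\infty(t)\|_{\HH^{1-\eps}}
=\lim_N\|\vec w_N(t)\|_{\HH^{1-\eps}}\le\liminf_NX_N.
\]
Proposition~\ref{PROP:det}\,(i) forces $T_\infty>\tau$. Hence $T_\infty=\infty$ on
a set $\Sigma$ of full measure. There, Proposition~\ref{PROP:det}\,(ii) and
Lemma~\ref{LEM:lin} give the convergence of both regularizations on every bounded
interval.

Set $\Phi(t)=\lim_N\vec u_N(t)$ on $\Sigma$ and $\Phi(t)=0$ elsewhere. This map is
measurable. By Lemma~\ref{LEM:trunc},
\[
\E\big[D_NF(\vec u_N(t))\big]=\E\big[D_NF(u_0,u_1)\big],\qquad F\in C_b(\HH^s).
\]
Since $D_N\to D$ in $L^2(\mu)$, letting $N\to\infty$ proves \eqref{inv}.

It remains to check the flow property. Fix $t_0\ge0$. For
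$\zeta=(u_0,u_1,\omega)$, let $\zeta'=(\Phi(t_0)\zeta,\omega')$, where $\omega'$
is the shifted noise $\{\beta_n(t_0+\cdot)-\beta_n(t_0)\}_n$. We claim that,
almost surely,
\begin{equation}\label{flow}
\Phi(t_0+t)\zeta=\Phi(t)\zeta'\qquad\text{for all }t\ge0.
\end{equation}
By \eqref{inv} and the independence of Brownian increments, $\zeta\mapsto\zeta'$
preserves $\rho\otimes\Prob$, which is equivalent to $\mu\otimes\Prob$. So
$\zeta'\in\Sigma$ almost surely. Let $\Psi'$ be the linear solution associated
with $\zeta'$. Then $\vec u_N(t_0+\cdot)-\vec\Psi'$ solves \eqref{Duh}, with
$\Psi'$ in place of $\Psi$ in \eqref{FN} and with
$h_N=\vec w_N(t_0)-\vec w_\infty(t_0)$. As $h_N\to0$ in $\HH^{1-\eps}$,
Proposition~\ref{PROP:det}\,(ii) yields \eqref{flow}.\qed

\end{document}
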